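\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Any two Newton-Okounkov polytopes of a variety are related by wall-crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

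\begin{abstract}
Escobar and Harada related the Newton-Okounkov bodies of two adjacent maximal prime cones of a tropical variety by piecewise-linear wall-crossing maps. We prove that, in every dimension, volume is the only invariant of geometric wall-crossing. In particular, any two Newton-Okounkov polytopes of a projective variety are joined by a finite sequence of wall-crossings through convex polytopes, with no hypothesis relating the two valuations. In the rational case each step comes from a pair of adjacent prime cones, for a variety which depends on the step. In the language of convex geometry, any two convex polytopes of equal volume are related by finitely many Steiner symmetrizations and their inverses.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ be the homogeneous coordinate ring of a $d$-dimensional irreducible complex projective variety $X$. A homogeneous valuation $\nu$ of full rank on $A$ determines a convex body $\Delta(A,\nu)$, its Newton-Okounkov body, whose normalized volume is the degree of $X$ \cite{KK,LM}. When the value semigroup is finitely generated, this body is a rational polytope and describes a toric degeneration of $X$ \cite{And}. Kaveh and Manon showed that each maximal-dimensional prime cone in a tropicalization of $X$ supplies such a valuation \cite{KM}. Different valuations give very different polytopes, and a basic problem of the theory is to say how these polytopes are related.

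Our starting point is the answer of Escobar and Harada for two \emph{adjacent} prime cones \cite{EH}. In that case the two polytopes have a common projection with fibers of equal length, so one is obtained from the other by sliding parallel chords. The resulting piecewise-linear bijections are the geometric wall-crossing maps. Ilten's appendix to \cite{EH} relates them to the combinatorial mutations of \cite{ACGK}, with the integrality conditions relaxed. Sequences of mutations are known to connect various special families of Newton-Okounkov polytopes. These include the polytopes coming from a cluster structure \cite{RW,BCMN}, string and FFLV polytopes \cite{FH}, certain matching field polytopes \cite{CHM}, and the charts of a polytope in a polyptych lattice \cite{EHM}. Crossing non-prime cones is explored in \cite{Pro}. Each of these results uses some structure shared by the valuations being compared.

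We show that geometric wall-crossing needs no such structure. \emph{Two convex polytopes in $\R^d$ are joined by a finite sequence of wall-crossings, through convex polytopes, if and only if they have the same volume} (Theorem~\ref{thm:main}). Hence any two Newton-Okounkov polytopes of $X$ are so joined (Theorem~\ref{thm:NO}). This applies, for instance, to any two maximal prime cones of any tropical Grassmannian. For rational polytopes, every step can be taken to be an actual instance of the theorem of Escobar and Harada. It follows that all projective toric varieties of a given dimension and degree are connected by equivariant degenerations and normalizations (Corollary~\ref{cor:toric}).

The theorem also strengthens two results of convex geometry. Repeated ``shaking'', a special kind of wall-crossing, turns a body into a simplex in the limit \cite{CCG}. We show that a polytope reaches a simplex exactly, in finitely many steps, once inverse steps are allowed. Henriques and Pak proved, by way of Moser's theorem on volume forms, that convex polytopes of equal volume are related by a volume-preserving piecewise-linear homeomorphism \cite{HP}. We obtain such a homeomorphism as a composition of wall-crossing maps, with convexity kept at every stage.

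In the plane the theorem is elementary, because a suitable wall-crossing removes a vertex (Example~\ref{ex:plane}). In higher dimensions, sliding chords superimposes the upper and lower boundaries of a polytope and typically creates many new faces. We therefore do not try to simplify the polytope step by step. Instead we study all the ways of truncating one simple vertex. Truncations can be added to each other, and this turns their wall-crossing into a linear problem, which we solve. A truncated vertex then serves as a reservoir through which volume can be moved between any two parts of the boundary.

The results have two limits, and each suggests a question. First, the intermediate polytopes are not claimed to be Newton-Okounkov bodies of $X$ itself. It would be interesting to know when a whole sequence can be realized on one variety. Second, our maps, like those of \cite{EH}, need not preserve the lattice. Lattice-preserving mutations have further invariants, such as the Ehrhart function, and we do not classify polytopes under them.

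The paper is organized as follows. Section~\ref{sec:background} recalls the wall-crossing maps and states the main theorems. Section~\ref{sec:caps} treats truncations of a simple vertex, and Section~\ref{sec:corner} shows that every polytope is equivalent to one with a truncated vertex. Section~\ref{sec:moving} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:tropical} realizes the steps by adjacent prime cones and proves Theorem~\ref{thm:NO}.

\section{Background: Newton-Okounkov bodies and wall-crossing}\label{sec:background}

We first recall what we need from \cite{KM} and \cite{EH}. Write $A=\C[X_1,\dots,X_n]/I$ with all $X_i$ of degree $1$. The tropicalization $\mathcal T(I)$ is the subfan of the Gr\"obner fan on which the initial ideal contains no monomial. Initial forms consist of the terms of lowest weight. A cone of $\mathcal T(I)$ is \textbf{prime} if its initial ideal is prime. Let $C$ be a prime cone of the maximal dimension $d+1$. Let $M$ be a matrix whose rows are $d+1$ linearly independent integer vectors of $C$, the first being $(1,\dots,1)$. Then $M$ defines a valuation $\nu_M$, and $\Delta(A,\nu_M)$ is the convex hull of the columns of $M$ in $\{1\}\times\R^d\cong\R^d$.

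Suppose that two such cones share a facet, and that their matrices have the same first $d$ rows, chosen in that facet. Then \cite[Theorem 2.7]{EH} says that the two bodies have the same image under the projection forgetting the last coordinate, and that corresponding fibers have equal lengths up to a global constant. Rescaling the last coordinate makes this constant $1$. We take the resulting property as a definition.

Fix a subfield $\Bbbk\subseteq\R$; the main cases are $\Q$ and $\R$. A \textbf{polytope} is a convex polytope of dimension $d$ in $\R^d$. Piecewise-linear (PL) functions are continuous and have finitely many affine pieces. Unless we say otherwise, all polytopes, functions, chosen points and constants are defined over $\Bbbk$. Volumes then lie in $\Bbbk$. We write points of $\R^d$ as $z=(x,y)$ with $x\in\R^{d-1}$, and call the direction $e_d$ vertical. The sum of the coordinates of a vector $v$ is denoted by $|v|$.

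\begin{definition}
Two finite unions of polytopes are \textbf{adjacent} if there is a vector $u\neq 0$ such that almost every line parallel to $u$ meets them in sets of equal length. Two polytopes $P,P'$ are \textbf{equivalent}, written $P\sim P'$, if there are polytopes $P=P_0,P_1,\dots,P_r=P'$ with $P_{i-1}$ adjacent to $P_i$ for every $i$.
\end{definition}

Every polytope has the form
\begin{equation}\label{eq:graph}
P=\{(x,y)\mid x\in Q,\ \varphi(x)\le y\le\psi(x)\}
\end{equation}
with $\varphi$ convex and $\psi$ concave. Two polytopes $P_1,P_2$ are adjacent in the vertical direction exactly when $Q_1=Q_2$ and $\psi_1-\varphi_1=\psi_2-\varphi_2$. The \textbf{wall-crossing maps} $P_1\to P_2$ of \cite{EH} are then the shift and the flip,
\[
(x,y)\mapsto(x,\,y-\varphi_1(x)+\varphi_2(x)),\qquad (x,y)\mapsto(x,\,-y+\varphi_1(x)+\psi_2(x)).
\]
The \textbf{shaking} of \eqref{eq:graph} is the adjacent polytope $P^\flat=\{x\in Q,\ 0\le y\le\psi(x)-\varphi(x)\}$.

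Invertible affine maps preserve adjacency. Moreover, $gP\sim P$ whenever $g$ is affine of determinant $\pm1$. Indeed, such a map is a product of translations, elementary shears and reflections, and each of these takes a set to an adjacent one. We can now state the main results.

\begin{theorem}\label{thm:main}
Two polytopes in $\R^d$ are equivalent if and only if they have the same volume.
\end{theorem}

\begin{theorem}\label{thm:NO}
Let $\nu,\nu'\colon A\setminus\{0\}\to\Z^{d+1}$ be homogeneous valuations whose first component is the degree and whose value semigroups each generate $\Z^{d+1}$. Suppose that $\Delta(A,\nu)$ and $\Delta(A,\nu')$ are polytopes, not necessarily rational.
\begin{enumerate}
\item There are convex polytopes $\Delta(A,\nu)=P_0,P_1,\dots,P_r=\Delta(A,\nu')$ such that each $P_i$ is the image of $P_{i-1}$ under a wall-crossing map.
\item If both bodies are rational, the $P_i$ can be chosen rational and with the following property. After a dilation and a unimodular change of coordinates, $P_{i-1}$ and $P_i$ are the Newton-Okounkov bodies of two adjacent maximal-dimensional prime cones in a tropicalization of some projective variety.
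\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis on the value semigroups only normalizes the volumes. For two maximal-dimensional prime cones with arbitrary matrices $M,M'$, the same conclusions hold once the last coordinate of one body is multiplied by a rational constant, as in \cite{EH}.
\end{remark}

Two polytopes are adjacent in the direction $u$ exactly when they have the same Steiner symmetral with respect to $u^\perp$. Taking $\Bbbk=\R$ thus gives a characterization of volume which assumes neither additivity nor continuity.

\begin{corollary}
A function on convex polytopes which is invariant under Steiner symmetrization depends only on the volume.
\end{corollary}

\begin{example}\label{ex:plane}
For $d=1$ the theorem is trivial. For $d=2$ it follows from a well-known reduction, which appears for Okounkov bodies in \cite[\S4]{Pet}. Shake a polygon with at least four vertices in the direction of a diagonal. The number of vertices over each endpoint of $Q$ is unchanged. Over an interior point of $Q$ the new polygon has one vertex if the old one had any, and none otherwise. So the number of vertices drops, and we eventually reach a triangle. Triangles of equal area differ by an affine map of determinant $\pm1$.
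\end{example}

Equivalent polytopes have equal volume by Fubini's theorem. In the next three sections we assume $d\ge3$ and prove the converse.

\section{Truncations of equal volume can be exchanged}\label{sec:caps}

This section concerns a polytope truncated near a simple vertex. We show that, under a mild condition, its equivalence class depends on the truncation only through the volume removed (Corollary~\ref{cor:class}).

\subsection{Caps and moves}

Let $\cO=\R^d_{\ge0}$ and $\cO'=\R^{d-1}_{\ge0}$. A \textbf{simple cap} is a simplex $\{z\in\cO\mid\langle a,z\rangle\le1\}$ with all $a_i>0$. A \textbf{cap} is a finite, possibly empty, union of simple caps.

Call an affine function on $\R^{d-1}$ \textbf{descending} if its constant term is positive and its other coefficients are negative. The height of a cap over $x\in\cO'$ is the maximum of $0$ and finitely many descending functions. Conversely, let $h$ be a convex PL function on $\cO'$ with compact support. Then $h\ge0$. Each nonzero affine piece of $h$ is positive somewhere in $\cO'$ and nonpositive outside a compact subset of $\cO'$, so it is descending. We may therefore \emph{identify caps with the compactly supported convex PL functions on $\cO'$}. In this way caps can be added and multiplied by nonnegative scalars, and the volume of a cap $h$ is $\int h$.

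\begin{definition}
A \textbf{move} replaces a cap $k+g$ by $k+g'$, where $k,g,g'$ are caps and $g,g'$ are adjacent as subsets of $\R^d$. We write $h\equiv h'$ if $h$ and $h'$ are joined by finitely many moves.
\end{definition}

The relation $\equiv$ is compatible with addition. It is also compatible with multiplication by positive scalars, since this acts on caps by a linear map of $\R^d$.

For $i<d$ and $c>0$, let $\sigma_{i,c}$ be the linear map which replaces $(z_i,z_d)$ by $(cz_d,z_i/c)$ and fixes the other coordinates. It is a reflection along $ce_i-e_d$ which preserves $\cO$, so it takes every cap to an adjacent cap. The product $\sigma_{i,c/t}\,\sigma_{i,c}$ replaces $(z_i,z_d)$ by $(z_i/t,tz_d)$. We write $\tau=\sigma_{1,1}$ for the exchange of $x_1$ and $y$.

\begin{lemma}\label{lem:monomial}
Coordinate permutations and positive diagonal matrices of determinant $1$ take every cap $h$ to a cap $\equiv h$. Simple caps of equal volume are related by $\equiv$, and a nonempty sum of simple caps is $\equiv$ to a simple cap.
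\end{lemma}

\begin{proof}
These matrices are products of the $\sigma_{i,c}$. Two simple caps of equal volume differ by such a diagonal matrix. Hence every simple cap is $\equiv$ to a multiple of a fixed one, which gives the last claim.
\end{proof}

Let $V$ be the $\Bbbk$-vector space of all compactly supported PL functions on $\cO'$. We write $x=(x_1,x'')$.

\begin{lemma}\label{lem:dominate}
For every $f\in V$ there is a cap $m$ such that $m-f$ is a cap and $m$ is $\equiv$ to a simple cap. In particular, caps span $V$.
\end{lemma}

\begin{proof}
Let $H\subset\R^{d-1}$ be a hyperplane. We first construct a cap $m_H$ which is $\equiv$ to a simple cap and which bends strictly across $H$ at every point of $H\cap\operatorname{supp}f$ interior to $\cO'$. By Lemma~\ref{lem:monomial} we may permute coordinates, so assume that $H=\{x_1=\lambda(x'')\}$ with $\lambda$ affine. Put
\[
q=c-x_1-|x''|,\qquad p=\lambda(x'')+\mu q .
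\]
For large $\mu$ and $c$, both functions are descending and $c>|x''|$ on $\operatorname{supp}f$. The cap $\max(0,p,q,p+q)$ is the sum of the simple caps $\max(0,p)$ and $\max(0,q)$. Let $m_H$ be its image under $\tau$. By Lemma~\ref{lem:monomial} it is $\equiv$ to a simple cap. Solving the defining inequalities for $y$ gives
\[
m_H(x)=\max\Big(0,\ c-|x''|-\min\Big(x_1,\ \frac{x_1-\lambda(x'')}{\mu},\ \frac{x_1-\lambda(x'')}{\mu+1}\Big)\Big).
\]
At the points in question $m_H>0$, and the minimum is attained by exactly the last two terms. So $m_H$ bends strictly there.

Choose a nonempty finite set of hyperplanes containing all the bends of $f$, and let $m=N\sum_H m_H$. Subdivide $\cO'$ into finitely many polyhedra on which $f$ and all the $m_H$ are affine. Across each interior wall where $f$ bends, the convex function $\sum_H m_H$ bends strictly. Hence $m-f$ is convex for large $N$, and so it is a cap. By Lemma~\ref{lem:monomial}, $m$ is $\equiv$ to a simple cap.
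\end{proof}

\subsection{The linear problem}

Let $W\subseteq V$ be the span of the differences $g-g'$ of adjacent caps. Note that $h\equiv h'$ implies $h-h'\in W$. The next proposition is the heart of the proof. The dilation argument in its third step is borrowed from the classical theory of translation-invariant valuations \cite{Had,McM}.

\begin{proposition}\label{prop:linear}
Every $f\in V$ with $\int f=0$ lies in $W$.
\end{proposition}

\begin{proof}
Let $\Lambda\colon V\to V/W$ be the quotient map. We will find $\omega_0\in V/W$ such that $\Lambda(f)=(\int f)\,\omega_0$ for all $f$. By Lemmas~\ref{lem:monomial} and~\ref{lem:dominate}, $\Lambda$ is invariant under permutations of $x_1,\dots,x_{d-1}$, and
\begin{equation}\label{eq:diag}
\Lambda(f\circ D^{-1})=\det(D)\,\Lambda(f)\qquad\text{for every positive diagonal matrix } D.
\end{equation}
Let $V_0$ be the space of compactly supported PL functions on all of $\R^{d-1}$.

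\emph{Step 1: shears.} Let $\gamma(x)=x+\lambda(x'')e_1$ with $\lambda$ affine. Suppose that $f\in V_0$ and $f\circ\gamma^{-1}$ are both supported in $\cO'$. We claim that $\Lambda(f\circ\gamma^{-1})=\Lambda(f)$.

Let $\mathcal E$ be the span of the indicator functions of caps, taken modulo null sets. For $\xi\in\mathcal E$ let $J\xi\in V$ be the function $x\mapsto\int\xi(x,y)\,dy$. Every cap is adjacent to its image under $\tau$, so by linearity
\begin{equation}\label{eq:twoways}
\Lambda(J\xi)=\Lambda(J(\xi\circ\tau))\qquad\text{for all }\xi\in\mathcal E .
\end{equation}
Since unions of caps are caps, $\mathcal E$ is closed under products.

Let $G$ be a PL function on $\R^{d-1}$ all of whose pieces are descending, and let $\xi_G$ be the indicator function of $\{(x,y)\in\cO\mid y\le G(x)\}$. The graphs of the pieces of $G$ cut $\cO$ into cells, and this set is, up to a null set, a union of bounded cells. The indicator function of a bounded cell is a product of factors $1_T$ and $1-1_T$, where the $T$ are simple caps and at least one factor is of the first kind. Hence $\xi_G\in\mathcal E$.

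Now let $G=c-\mu x_1-\mu'|x''|$. Choose first $\mu$, then $\mu'$, then $c$ large. Then $G$ and $G+f$ are positive on $\operatorname{supp}f$, and all pieces of $G$, $G+f$, $G\circ\gamma^{-1}$ and $(G+f)\circ\gamma^{-1}$ are descending. Put
\[
\xi=\xi_{G+f}-\xi_G,\qquad \xi'=\xi_{(G+f)\circ\gamma^{-1}}-\xi_{G\circ\gamma^{-1}} .
\]
Thus $\xi$ is the signed indicator function of the region between the graphs of $G$ and $G+f$, and $\xi'$ is its image under $\gamma\times\mathrm{id}$. We have $J\xi=f$ and $J\xi'=f\circ\gamma^{-1}$. The map $\gamma\times\mathrm{id}$ translates each line parallel to $e_1$ along itself, so $J(\xi\circ\tau)=J(\xi'\circ\tau)$. The claim now follows from \eqref{eq:twoways}.

By symmetry the claim holds in every coordinate direction, and it includes translations. So we can define $\Lambda(f)$ for any $f\in V_0$ by translating its support into $\cO'$. As $d-1\ge2$, the affine group of $\R^{d-1}$ is generated by translations, elementary shears, permutations and positive diagonal matrices. Therefore
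\begin{equation}\label{eq:covariant}
\Lambda(f\circ g^{-1})=\lvert\det g\rvert\,\Lambda(f)\qquad\text{for all $f\in V_0$ and all invertible affine $g$.}
\end{equation}

\emph{Step 2: parallelepipeds.} Call a polytope $T$ \emph{oblique} if no facet is parallel to $e_d$. The length of its vertical chords is then a function $\ell_T\in V_0$, and we put $\omega(T)=\Lambda(\ell_T)$. This is additive for subdivisions into oblique polytopes. By \eqref{eq:covariant} and the linearity of $\Lambda$,
\begin{equation}\label{eq:omega}
\omega(gT)=\lvert\det g\rvert\,\omega(T)
\end{equation}
for every invertible affine map $g$ of $\R^d$ which takes vertical lines to vertical lines.

Fix a basis $v_1,\dots,v_d$ with $\sum v_i=e_d$. For $t_1,\dots,t_d>0$ let $\Pi(t)=\sum_i[0,t_i]v_i$. The function $t\mapsto\omega(\Pi(t))$ is additive in each $t_i$. By \eqref{eq:omega} it is symmetric, and it agrees with $t_1\cdots t_d\,\omega(\Pi(1,\dots,1))$ when all the $t_i$ are equal. By polarization, a symmetric multi-additive map to a $\Q$-vector space is determined by its values on the diagonal. So the two functions agree for all $t$.

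If $\Pi$ is any oblique parallelepiped, then $e_d$ has nonzero coordinates in a basis of edge vectors of $\Pi$. Hence $\Pi=g\Pi(t)$ for some $t$ and some $g$ as in \eqref{eq:omega}. It follows that there is a single $\omega_0\in V/W$ with $\omega(\Pi)=\vol(\Pi)\,\omega_0$ for all oblique parallelepipeds.

\emph{Step 3: oblique polytopes.} Let $T$ be an oblique simplex. Choose affine coordinates $\zeta$ in which $T=\{\zeta\ge0,\ |\zeta|\le1\}$, and let $\Pi$ be the unit cube in these coordinates. For an integer $k\ge d$, the unit grid cuts $kT$ into $\binom kd$ translates of $\Pi$ and, for each $1\le j<d$, into $\binom{k-j+d-1}{d-1}$ translates of $\Pi_j=\Pi\cap\{|\zeta|\le j\}$. All facets of these pieces are parallel to facets of $T$, so the pieces are oblique. By \eqref{eq:omega},
\[
k^d\omega(T)=\binom kd\omega(\Pi)+\sum_{j=1}^{d-1}\binom{k-j+d-1}{d-1}\omega(\Pi_j).
\]
Comparing the coefficients of $k^d$ gives $\omega(T)=\omega(\Pi)/d!=\vol(T)\,\omega_0$. Any oblique polytope can be cut into oblique simplices, by coning a triangulation of its boundary from a general interior point. So $\omega(T)=\vol(T)\,\omega_0$ for every oblique $T$.

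\emph{Step 4: all functions.} Let $f\in V_0$. Choose a concave PL function $G$ on $\R^{d-1}$, tending to $-\infty$ at infinity, such that $G+f$ is concave and both $G$ and $G+f$ are positive on $\operatorname{supp}f$. A large constant minus a suitable sum of absolute values of affine functions will do. The polytopes $T_1=\{0\le y\le G+f\}$ and $T_2=\{0\le y\le G\}$ are oblique, and $f=\ell_{T_1}-\ell_{T_2}$. Thus $\Lambda(f)=(\int f)\,\omega_0$.

Finally let $f\in V$, and let $D_i$ double the coordinate $x_i$. By \eqref{eq:diag}, replacing $f$ by $2(f-f\circ D_i)$ changes neither $\Lambda(f)$ nor $\int f$. The new function vanishes on $\{x_i=0\}$, and on every coordinate hyperplane on which $f$ vanished. After doing this for each $i$, we obtain a function which extends by zero to an element of $V_0$. This case has just been treated.
\end{proof}

We next return from the vector space $V/W$ to the relation $\equiv$. The price is one extra simple cap, which may be as small as we like.

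\begin{proposition}\label{prop:cancel}
If $h,h'$ are caps of equal volume and $s$ is a simple cap, then $h+s\equiv h'+s$.
\end{proposition}

\begin{proof}
Adjacency of caps is symmetric and is preserved by positive scalars. So Proposition~\ref{prop:linear} gives $h-h'=\sum_i(g_i-g_i')$ with $g_i$ adjacent to $g_i'$. With $k=\sum_i g_i'$ we obtain
\[
h+k=h'+\textstyle\sum_i g_i\equiv h'+k .
\]
Apply Lemma~\ref{lem:dominate} to $k$ and add $m-k$ to both sides. Since $m$ is $\equiv$ to a multiple of $s$, after adding a further multiple of $s$ we get $h+Ns\equiv h'+Ns$ for some positive integer $N$. Hence $\frac1Nh+s\equiv\frac1Nh'+s$. Using this relation $N$ times converts $h+s$ into $h'+s$.
\end{proof}

\subsection{Performing moves inside a polytope}

For $\rho>0$ let $\cP_\rho$ be the set of polytopes $P$ with $[0,\rho]^d\subseteq P\subseteq\cO$. For a cap $h$ put $P(h)=\{(x,y)\in P\mid y\ge h(x)\}$. This is the convex set obtained by removing $h$ from $P$ and taking the closure.

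\begin{proposition}\label{prop:realize}
Let $P\in\cP_\rho$, and let $f\equiv f'$ be caps contained in $[0,\rho)^d$. Then $P(f)\sim P(f')$.
\end{proposition}

\begin{proof}
Let $f=f_0,\dots,f_r=f'$ be a sequence of moves, and put $B=[0,\rho]^{d-1}$. We first arrange that every $f_i$ is supported in $B$. The operator $(D_th)(x)=t^{d-1}h(tx)$ is additive and acts on caps by a linear map of $\R^d$, so it preserves moves. For large $t$ all the $D_tf_i$ are supported in $B$. We pass from $f$ to $D_tf$ by applying $\sigma_{i,c}$ and then $\sigma_{i,c/t}$, for $i=1,\dots,d-1$ in turn. For small $c$ all caps met in this process are supported in $B$. The same applies to $f'$.

Next we arrange that all heights are less than $\rho$. For a large integer $N$, replace the sequence by
\[
\tfrac1N\big((N-1-j)f+jf'+f_i\big),\qquad 0\le j<N,\quad 0\le i\le r,
\]
in lexicographic order of $(j,i)$. This runs from $f$ to $f'$. Consecutive terms are equal or differ by a move, and all heights are less than $\rho$.

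It remains to treat one move $k+g\to k+g'$ between caps supported in $B$ and of height less than $\rho$. Write $P$ as in \eqref{eq:graph}, so that $\varphi=0$ and $\psi\ge\rho$ on $B$. Since $k$ is convex,
\[
\widehat P=\{x\in Q,\ \varphi(x)\le y\le\psi(x)-k(x)\}
\]
is a polytope, and it contains the caps $g$ and $g'$. The polytopes $P(k+g)$ and $\widehat P(g)$ are adjacent in the vertical direction, and so are $P(k+g')$ and $\widehat P(g')$. Finally, $\widehat P(g)$ and $\widehat P(g')$ are adjacent, because they are obtained from $\widehat P$ by removing adjacent sets.
\end{proof}

Put $\eta_\rho=(\rho/4)^d/d!$. For $P\in\cP_\rho$ and $0<\eta<\eta_\rho$, let $[P,\eta]$ be the equivalence class of $P(s)$, where $s\subset[0,\rho)^d$ is a simple cap of volume $\eta$. By Lemma~\ref{lem:monomial} and Proposition~\ref{prop:realize}, this class does not depend on $s$. Note that its definition is symmetric in the $d$ coordinates.

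\begin{corollary}\label{cor:class}
Let $P\in\cP_\rho$, let $s$ be a simple cap, and let $h$ be any cap. If $s+h$ lies in $[0,\rho)^d$ and has volume $\eta<\eta_\rho$, then $P(s+h)\in[P,\eta]$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:cancel} with $h'$ a multiple of $s$. Together with Lemma~\ref{lem:monomial}, it shows that $s+h$ is $\equiv$ to every simple cap of volume $\eta$. Now use Proposition~\ref{prop:realize}.
\end{proof}

\section{Every polytope acquires a truncated vertex}\label{sec:corner}

To use Section~\ref{sec:caps} we must know that every polytope lies in some class $[P,\eta]$. This is the content of Proposition~\ref{prop:corner} below.

We begin with a standard observation. Say that a polytope is \emph{down-closed in direction $i$} if each of its chords parallel to $e_i$ starts on $\{z_i=0\}$. Shaking along $e_i$ onto this hyperplane produces such a polytope. It also preserves down-closedness in any other direction $j$, because the chord lengths are then nonincreasing in $z_j$. So after shaking along $e_1,\dots,e_d$ in turn, a polytope is down-closed in all directions. In particular it lies in $\cP_\rho$ for some $\rho$.

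\begin{lemma}\label{lem:simplex}
Every polytope is equivalent to a polytope one of whose facets is a simplex.
\end{lemma}

\begin{proof}
A ridge is a face of dimension $d-2$. For $0\le k\le d-1$, a \emph{$k$-configuration} on a polytope consists of a facet $F$, a point $p\in F$, ridges $R_{k+1},\dots,R_d$, and affine functions $\ell_1,\dots,\ell_d$ vanishing at $p$, such that:
\begin{enumerate}
\item[(a)] near $p$, the facet $F$ is cut out of $\aff F$ by the inequalities $\ell_1\ge0,\dots,\ell_k\ge0$;
\item[(b)] for $i>k$, the function $\ell_i$ vanishes on $R_i$, the ridge $R_i$ is not contained in $F$, and $p$ lies in neither of the two facets containing $R_i$;
\item[(c)] on $\aff F$, any $d-1$ of the $\ell_i$ are linearly independent, and some combination of all of them with positive coefficients vanishes.
\end{enumerate}
A polytope $P\in\cP_\rho$ has a $0$-configuration. Indeed, take $p$ in the relative interior of a facet $F$ not containing the origin. With indices modulo $d$, put $R_i=P\cap\{z_i=z_{i+1}=0\}$ and $\ell_i=z_i/p_i-z_{i+1}/p_{i+1}$. These functions sum to zero. The common kernel of any $d-1$ of them is $\R p$, which is transverse to $F$.

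Suppose that $P$ has a $k$-configuration with $k\le d-2$. We find an adjacent polytope with a $(k+1)$-configuration. Take $q$ in the relative interior of $R_{k+1}$. Choose coordinates in which $p-q=e_d$, and write $P$ as in \eqref{eq:graph}. By (b), $F$ lies in the graph of $\psi$, and the two facets containing $R_{k+1}$ lie in the graph of $\varphi$. These two facets are on opposite sides of the vertical hyperplane $\{\ell_{k+1}=0\}$. Their projections cover a neighborhood of the common projection of $p$ and $q$. Let $G$ be the one on which $\ell_{k+1}\ge0$, and let $F^+$ be the part of $F$ lying over $G$. Near $p$ we have $F^+=F\cap\{\ell_{k+1}\ge0\}$, so $\dim F^+=d-1$ by (c).

For $0<t\le1$ let $\Phi_t(x,y)=(x,y-t\varphi(x))$. Then $\Phi_t(P)=\{(1-t)\varphi\le y\le\psi-t\varphi\}$ is a polytope adjacent to $P$. Since $\psi$ and $-\varphi$ are concave, the domains of linearity of $\psi-t\varphi$ are the full-dimensional intersections of those of $\psi$ with those of $\varphi$. Hence $\Phi_t(F^+)$ is a facet of $\Phi_t(P)$. On $F^+$ the map $\Phi_t$ agrees with an affine map $A_t$, which tends to the identity as $t\to0$. We use the facet $A_t(F^+)$, the point $A_t(p)$, and the functions $\ell_i\circ A_t^{-1}$ for $i\le k+1$. Then (a) holds.

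For the remaining data, subdivide the faces of $P$ into cells on which all the $\Phi_t$ are affine. For $i>k+1$ choose a $(d-2)$-cell in $R_i$, and consider the two $(d-1)$-cells of $\partial P$ containing it. Their images lie in facets of $\Phi_t(P)$ whose hyperplanes converge, as $t\to0$, to those of the two facets containing $R_i$. For small $t$ these new facets are therefore distinct, and they meet in a ridge whose affine span converges to $\aff R_i$. Choose an affine function which vanishes on this ridge and at $A_t(p)$ and which converges to $\ell_i$. The other requirements in (b) and (c) are open conditions, so they hold for small $t$.

We may thus assume that $P$ has a $(d-1)$-configuration. Now $F$ is a simplicial cone near $p$, and by (c) the hyperplane $\{\ell_d=0\}=\aff(R_d\cup\{p\})$ meets this cone only at $p$. Fix $q$ in the relative interior of $R_d$. Take $p'$ in the relative interior of $F$ and close to $p$. The hyperplane $\aff(R_d\cup\{p'\})$ cuts from $F$ a simplex $S$ with vertex $p$, and $S$ shrinks to $p$ as $p'\to p$.

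Project along $p'-q$. For $p'$ close enough to $p$, the image of $S$ is covered by the images of the two facets containing $R_d$. Let $G$ be the one on the same side of the hyperplane as $p$. Then the part of $F$ lying over $G$ is exactly $S$. As above, shaking $P$ in the direction $p'-q$ turns $S$ into a facet.
\end{proof}

\begin{proposition}\label{prop:corner}
For every polytope $P$ there are constants $\rho_0,\rho_1>0$ with the following property. For every $\rho\le\rho_0$ and every sufficiently small $\eta>0$, there is a polytope $P_\eta$ such that
\[
[0,\rho_0]^d\subseteq P_\eta\subseteq[0,\rho_1]^d\qquad\text{and}\qquad P\in[P_\eta,\eta].
\]
\end{proposition}

\begin{proof}
Let $D=\{x\in\cO'\mid |x|\le1\}$. By Lemma~\ref{lem:simplex}, and after an affine map of determinant $\pm1$, we may assume that $y$ attains its maximum $y_0$ on $P$ exactly along $D\times\{y_0\}$. Shake along $e_1,\dots,e_{d-1}$. This acts on each horizontal slice separately and leaves the top slice unchanged. Write the result as in \eqref{eq:graph}. Then $Q\subseteq\cO'$, and $\psi$ attains its maximum exactly on $D$.

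Let $s=\max(0,1-|x|)$. This function bends only along $\{|x|=1\}$, and in the interior of $Q$ the function $\psi$ bends strictly there. So $\psi+\varepsilon s$ is concave for small $\varepsilon>0$. Put $\eta=\varepsilon/d!$ and
\[
P_\eta=\{x\in Q,\ 0\le y\le\psi(x)+\varepsilon s(x)-\varphi(x)\}.
\]
Then $P_\eta(\varepsilon s)$ is adjacent to $P$. The polytopes $P_\eta$ lie in a fixed cube $[0,\rho_1]^d$. They all contain $P^\flat$, which is down-closed in all directions and so contains a cube $[0,\rho_0]^d$.

It remains to move the cap $\varepsilon s$ into $[0,\rho)^d$. Its intercepts on the axes are $1,\dots,1,\varepsilon$. A reflection $\sigma_{i,c}$ replaces the $i$-th and last intercepts by any two positive numbers with the same product. Let $\beta=\min(1,\rho/2)$, and change the first $d-1$ intercepts to $\beta$, one at a time. The last intercept stays at most $\varepsilon\beta^{1-d}$, which is less than $\rho$ for small $\varepsilon$. All these simplices have their vertices in $P_\eta$, and so lie in $P_\eta$. Removing them from $P_\eta$ gives a sequence of adjacent polytopes, which ends in the class $[P_\eta,\eta]$.
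\end{proof}

\section{Moving volume across a polytope}\label{sec:moving}

In this section we finish the proof of Theorem~\ref{thm:main}. The first step is to show that a small piece anywhere on the boundary can be traded for volume at the truncated vertex.

\begin{proposition}\label{prop:trade}
Let $P'\subseteq P$ be polytopes in $\cP_\rho$ such that $P\setminus P'$ has diameter at most $\delta=\rho/(16d)$. If $\eta,\eta'\in(0,\eta_\rho)$ and $\vol P-\eta=\vol P'-\eta'$, then $[P,\eta]=[P',\eta']$.
\end{proposition}

\begin{proof}
Assume $P\ne P'$, so that $\eta'<\eta$. Let $u_i$ be the infimum of $z_i$ on $P\setminus P'$. Then $u\in\cO$ and $P\setminus P'\subseteq u+[0,\delta]^d$. Since $P'$ contains $[0,\delta]^d$, we have $u\ne0$. After permuting coordinates we may assume that $u_d$ is the largest coordinate of $u$.

We use linear coordinates $(w,\theta)\in\R^{d-1}\times\R$ in which $\theta=|z|$, the kernel of $w$ is $\R u$, and the volume form is $dw\,d\theta$. Let $B=w([0,\delta]^d)$. For each $z\in P\setminus P'$ the point $z-u$ lies in $P'$. So $P$ and $P'$ have the same projection and the same lower boundary:
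\[
P=\{w\in Q,\ \varphi\le\theta\le\psi\},\qquad P'=\{w\in Q,\ \varphi\le\theta\le\psi'\}.
\]
The function $b=\psi-\psi'$ vanishes outside $B$. We extend it by zero outside $Q$, and note that $\int b=\eta-\eta'$. For $0\le t\le1$ put
\[
P_t=\{w\in Q,\ \varphi\le\theta\le\psi'+tb\}\in\cP_\rho,\qquad \eta(t)=\eta'+t(\eta-\eta').
\]
We show that $[P_t,\eta(t)]=[P_{t+1/N},\eta(t+1/N)]$ for all large $N$ and all $0\le t\le 1-1/N$. This proves the proposition.

\emph{A convex family of caps.} Let $c=\rho/4$ and $T=\{z\in\cO\mid|z|\le c\}$, so that $\vol T=\eta_\rho$. Let $s$ be a simple cap whose first $d-1$ intercepts are $2c$, whose height is less than $\delta$, and whose volume is less than $\eta'$. Write the polyhedron $\{z\in\cO\mid y\ge s(x)\}$ as $\{\theta\ge n_0(w)\}$, with $n_0$ a convex PL function on $w(\cO)$. Put $n_1=\max(n_0,c)$.

Let $n$ be any convex PL function with $n_0\le n\le n_1$. Then $\{\theta\ge n(w)\}$ is a convex polyhedron in $\cO$ with bounded complement. So it equals $\{y\ge f(x)\}$ for a cap $f$, and $s\subseteq f\subseteq s\cup T$. The function $f-s$ is convex where $|x|<2c$, because $s$ is affine there, and it vanishes where $|x|>c$. Hence $f-s$ is a cap. Let $v(n)$ be the volume of $f$. By Corollary~\ref{cor:class},
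\begin{equation}\label{eq:member}
P_t\cap\{\theta\ge n(w)\}\in[P_t,v(n)]\qquad\text{whenever }v(n)<\eta_\rho .
\end{equation}
The number $v(n)$ depends affinely on $n$, and $v(n_0)<\eta'<\eta<v(n_1)$.

\emph{Two members of the family which differ by a multiple of $b$.} We first check that $n_0\le c/2$ on $B$. On $[0,\delta]^d$ we have $\theta\le d\delta=c/4$. Start in this cube and travel in the direction $u$ until $\theta=c/2$. Since $u_d\ge|u|/d$, the last coordinate increases by at least $c/(4d)=\delta$. So the endpoint lies above $s$, as required.

Extend $\psi$ and $\psi'$ to concave PL functions on $\R^{d-1}$. The function $n_1$ is at least $c$ and grows at least linearly in $w$. So there is $\kappa>0$ such that $\kappa\psi$ and $\kappa\psi'$ are bounded in absolute value by $n_1/4$ on $w(\cO)$. The convex functions
\[
m=\max\big(n_0,\tfrac34c-\kappa\psi\big),\qquad m'=\max\big(n_0,\tfrac34c-\kappa\psi'\big)
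\]
then lie between $n_0$ and $n_1$. We claim that $m'-m=\kappa b$. On $B$ we have $n_0\le c/2$ and $n_1=c$, so both maxima are attained by their second terms. On $Q\setminus B$ we have $\psi=\psi'$. Outside $Q$ we have $n_0=n_1$, because $T\subseteq P$. This proves the claim.

\emph{The wall-crossing.} Let $\varepsilon=1/(N\kappa)$. If $N$ is large, then for every $t$ we can choose $r\in[0,1-\varepsilon]$ so that
\[
n=(1-\varepsilon-r)n_0+rn_1+\varepsilon m
\]
satisfies $v(n)=\eta(t)$. The equation for $r$ is linear, so $r\in\Bbbk$. Replacing $m$ by $m'$ gives a convex function $n'=n+b/N$ with $v(n')=\eta(t+1/N)$. Consider the polytopes
\[
P_t\cap\{\theta\ge n(w)\}\qquad\text{and}\qquad P_{t+1/N}\cap\{\theta\ge n'(w)\}.
\]
They coincide over the complement of $B$. Over $B$ the graphs of $n$ and $n'$ lie in $T\subseteq P'$, so the chords are $[n,\psi'+tb]$ and its translate by $b/N$. The two polytopes are therefore adjacent in the direction $u$, and \eqref{eq:member} completes the proof.
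\end{proof}

The second step is to connect nearby polytopes by cuts of small diameter. The following lemma is a form of the familiar dentability of compact convex sets.

\begin{lemma}\label{lem:cuts}
Let $L\subseteq M$ be arbitrary nonempty compact convex sets in $\R^d$, let $U$ be a neighborhood of $L$, and let $\delta>0$. There are rational closed half-spaces $H_1,\dots,H_r$ containing $L$ such that the sets $M_j=M\cap H_1\cap\dots\cap H_j$ satisfy $M_r\subseteq U$, and each $M_{j-1}\setminus M_j$ has diameter at most $\delta$.
\end{lemma}

\begin{proof}
Consider all finite sequences of rational half-spaces containing $L$ which satisfy the diameter condition. A concatenation of two such sequences is another one. So the resulting sets $M_r$ form a family of compact sets closed under finite intersections. Let $M_\infty\supseteq L$ be the intersection of the whole family. By compactness it suffices to show that $M_\infty=L$.

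Suppose not. A compact convex set is the closed convex hull of its exposed points (Straszewicz's theorem, see \cite[\S1.4]{Sch}). So $M_\infty$ has an exposed point $z\notin L$. Move an exposing hyperplane slightly inwards and perturb it. This gives a rational half-space $H\supseteq L$ such that $z\notin H$ and $M_\infty\setminus\operatorname{int}H$ has diameter less than $\delta$. By compactness, $M'\setminus\operatorname{int}H$ has diameter at most $\delta$ for some member $M'$ of the family. Then $M'\cap H$ is a member which does not contain $z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ and $P'$ both have volume $v$. Choose $\rho_0\le\rho_1$ which serve for both polytopes in Proposition~\ref{prop:corner}, and put $\rho=\rho_0^2/(2\rho_1)$. For a small $\eta<\eta_\rho$ we have $P\in[P_\eta,\eta]$ and $P'\in[P'_\eta,\eta]$. Here $P_\eta$ and $P'_\eta$ have volume $v+\eta$ and lie between $[0,\rho_0]^d$ and $[0,\rho_1]^d$.

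For $K\in\cP_\rho$ with $v<\vol K<v+\eta_\rho$, write $\langle K\rangle=[K,\vol K-v]$. We must show that $\langle P_\eta\rangle=\langle P'_\eta\rangle$. For real $a=(a_1,a_2)\in\R^2_{\ge0}\setminus\{0\}$ consider the Minkowski sum $K_a=a_1P_\eta+a_2P'_\eta$. Its volume is positive, continuous and homogeneous in $a$. So
\[
\Gamma=\{a\mid\vol K_a=v+\eta\}
\]
is an arc from $(1,0)$ to $(0,1)$. It suffices to show that each $a\in\Gamma$ has a neighborhood in $\R^2_{\ge0}$ on whose $\Bbbk$-points $a'$ the class $\langle K_{a'}\rangle$ is defined and constant. Indeed, $\Gamma$ is connected and the $\Bbbk$-points are dense.

Fix $a\in\Gamma$. We have $\rho_0^d\le\vol K_a\le((a_1+a_2)\rho_1)^d$. Hence $(a_1+a_2)\rho_0\ge2\rho$, and $[0,2\rho]^d\subseteq K_a\subseteq\cO$. Choose $0<\varepsilon<1/4$ so that
\[
L=(1-2\varepsilon)K_a\qquad\text{and}\qquad M=(1+\varepsilon)K_a
\]
have volumes in $(v,v+\eta_\rho)$. The only facets of $K_a$ through the origin are the coordinate ones, so $(1-\varepsilon)K_a$ is a neighborhood of $L$ in $\cO$. Apply Lemma~\ref{lem:cuts} with $\delta=\rho/(16d)$ to obtain $H_1,\dots,H_r$ with $M_r\subseteq(1-\varepsilon)K_a$.

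Let $K$ be any polytope over $\Bbbk$ with $(1-\varepsilon)K_a\subseteq K\subseteq M$. The polytopes $K\cap H_1\cap\dots\cap H_j$ lie between $L$ and $M$, so they belong to $\cP_\rho$ and their classes are defined. Consecutive ones differ by sets of diameter at most $\delta$, and the last one is $M_r$. By Proposition~\ref{prop:trade}, $\langle K\rangle=\langle M_r\rangle$, which does not depend on $K$. This applies to $K=K_{a'}$ for all $\Bbbk$-points $a'$ near $a$, because $P_\eta$ and $P'_\eta$ are contained in a multiple of $K_a$.
\end{proof}

\section{Each step comes from adjacent prime cones}\label{sec:tropical}

We now return to tropical geometry, with $d\ge1$ arbitrary. Two polytopes which are adjacent in the vertical direction have the same shaking. So it is enough to realize the passage from $P$ to $P^\flat$. The construction is a special case of the complexity-one picture of \cite{Pet,IM} and \cite[Appendix]{EH}; we give a direct proof.

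\begin{proposition}\label{prop:tropical}
Let $P$ be a rational polytope and let $k$ be sufficiently divisible. The toric variety of $P$ has a homogeneous coordinate ring $A=\C[X_1,\dots,X_n]/I$ such that $\mathcal T(I)$ contains two adjacent maximal-dimensional prime cones with Newton-Okounkov bodies $kP$ and $kP^\flat$.
\end{proposition}

\begin{proof}
Write $P$ as in \eqref{eq:graph}, and put
\[
\widetilde P=\{(x,a,b)\in Q\times\R^2\mid a\ge\varphi(x),\ b\ge0,\ a+b\le\psi(x)\}.
\]
Forgetting $b$ maps $\widetilde P$ onto $P$, and forgetting $a$ maps it onto $P^\flat$. Replace $P$ by $kP$. By \cite[Theorem 2.2.12]{CLS} we may assume that $\widetilde P$ is a lattice polytope and that, for every $r$, each lattice point of $r\widetilde P$ is a sum of $r$ lattice points of $\widetilde P$. We may also assume that $\widetilde P$ contains a lattice unit cube.

Take one variable $X_{m,a,b}$ for each lattice point $(m,a,b)$ of $\widetilde P$. Let $I$ be the kernel and $A$ the image of the map
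\[
X_{m,a,b}\longmapsto q\,\chi^m\,t^a(1-t)^b\in\C[q,\chi_1^{\pm1},\dots,\chi_{d-1}^{\pm1},t^{\pm1}].
\]
Both are graded by the exponent $(r,m)\in\Z^d$ of $q^r\chi^m$. For $r>0$ and $m\in rQ$, put $\alpha=\lceil r\varphi(m/r)\rceil$ and $\beta=\lfloor r\psi(m/r)\rfloor$. The piece $A_{r,m}$ is spanned by the elements $q^r\chi^mt^a(1-t)^b$ with
\begin{equation}\label{eq:range}
a\ge\alpha,\qquad b\ge0,\qquad a+b\le\beta .
\end{equation}
So it has the basis $q^r\chi^mt^a$ for $\alpha\le a\le\beta$, and $\Proj A$ is the toric variety of $P$.

Let $M_1$ and $M_2$ be the matrices with columns $(1,m,a)$ and $(1,m,b)$ respectively. Let $w_i$ be the last row of $M_i$, and let $I_i$ be the toric ideal of $M_i$. We claim that $\init_{w_i}(I)=I_i$. Take a $\Z^d$-homogeneous $f\in I$. Expand its image in powers of $t$ if $i=1$, and in powers of $1-t$ if $i=2$. The term of lowest order shows that the coefficients of $\init_{w_i}(f)$ sum to zero. Hence $\init_{w_i}(I)\subseteq I_i$. In \eqref{eq:range}, each of $a$ and $b$ takes exactly $\dim A_{r,m}$ values. So $I_i$ and $I$ have the same Hilbert function, and the inclusion is an equality.

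Let $L$ be the span of the $d$ common rows of $M_1$ and $M_2$. The set of $w$ with $\init_w(I)=I_i$ is convex and contains $L+\R_{>0}w_i$. It lies in the row span of $M_i$, since $I_i$ is homogeneous for no other weights. The ideal $I$ contains a trinomial $X_{m,a,b}-X_{m,a+1,b}-X_{m,a,b+1}$, whose coefficients do not sum to zero. So $I\ne I_i$, and our set does not meet $L$. It therefore equals $L+\R_{>0}w_i$.

Thus $C_i=L+\R_{\ge0}w_i$ is a prime cone of $\mathcal T(I)$ of dimension $d+1$. The two cones are distinct, since $X_{m,a,b}-X_{m,a,b+1}$ lies in $I_1$ but not in $I_2$. They share the facet $L$. The convex hulls of the columns of $M_1$ and $M_2$ are $P$ and $P^\flat$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NO}]
Both valuations have full rank, and hence one-dimensional leaves \cite{KM}. Their value semigroups generate $\Z^{d+1}$, so both bodies have volume $\deg(X)/d!$ by \cite{KK}. Part (1) is now Theorem~\ref{thm:main} with $\Bbbk=\R$. For part (2) take $\Bbbk=\Q$. For each consecutive pair in the resulting sequence, choose unimodular coordinates in which the direction of adjacency is vertical, and insert the common shaking between the two polytopes. Proposition~\ref{prop:tropical} applies to every step of the refined sequence.
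\end{proof}

We close with the consequence for toric varieties.

\begin{corollary}\label{cor:toric}
Let $X$ and $X'$ be normal projective toric varieties of dimension $d$, polarized by ample $\Q$-divisors of the same degree. Then $X$ and $X'$ are joined by a finite sequence of such varieties with the following property. Of any two consecutive members, one has a Gr\"obner degeneration, equivariant for a torus of dimension $d-1$, to a toric variety whose normalization is the other.

If finite surjective toric morphisms, in either direction, are allowed as further steps, then neither the hypothesis on degrees nor the normalizations are needed.
\end{corollary}

\begin{proof}
The two moment polytopes have equal volume. As in the previous proof, they are joined by rational shakings and their inverses. In the proof of Proposition~\ref{prop:tropical}, the degeneration of $I$ to $I_2$ respects the $\Z^d$-grading. The columns of $M_2$ generate $\Z^{d+1}$, so the normalization of the special fiber is the toric variety of $P^\flat$.

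For the last statement, note that multiplying the last coordinate by a positive integer changes the toric variety by a finite surjective toric morphism. Such maps allow us to make the two volumes equal. They also allow us to assume, in each shaking, that all affine pieces of $\varphi$ and $\psi$ have integer coefficients. No rounding then occurs in $\alpha$ and $\beta$. So the columns of $M_2$ generate all lattice points of the cone over $P^\flat$, and the special fiber is normal.
\end{proof}

\end{document}
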